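\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\bT}{\breve T}
\newcommand{\bQ}{\breve Q}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
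\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The Range of the Wavelet-Plancherel Transform\\ with Application to Phase Space Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The wavelet-Plancherel transform of Levie and Sochen embeds the window-signal space of a square integrable representation in $L^2(G)$. We determine when it is onto. For a Lie group $G$, this happens if and only if $G$ has an open dense coadjoint orbit with trivial stabilizer. The group need not be connected, solvable, algebraic or of type I. Equivalently, we characterize the Lie groups whose von Neumann algebra is a type I factor. We also prove the criterion in the presence of a central character, and reduce the question for a general locally compact group to a totally disconnected stabilizer. For semi-direct product wavelet transforms, we remove the closure hypothesis from the range theorem and the pull-back formulas of Levie and Sochen. We show that this hypothesis is false for the 1D wavelet transform and for the shearlet transform.
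\end{abstract}

\textbf{Keywords.} Continuous wavelet, Plancherel theorem, coadjoint orbit, phase space filter, type I factor

\section{Introduction}

A continuous wavelet transform has three ingredients \cite{GMP}: a locally compact group $G$, called \emph{phase space}, a square integrable representation $\pi$ of $G$ in a \emph{signal space} $\cS$, and a \emph{window} $f\in\cS$. It is the map
\[
V_f:\cS\to L^2(G),\qquad V_f[s](g)=\ip{s}{\pi(g)f}.
\]
The short time Fourier transform (STFT), the 1D wavelet transform and the shearlet transform all have this form. Unlike the Fourier transform, $V_f$ is usually far from onto. Multiplying $V_f[s]$ by a function on phase space therefore does not correspond to any operation on signals.

Levie and Sochen \cite{LS} remedy this by letting the window vary. The maps $V_f$ combine into one isometry $V$, the \emph{wavelet-Plancherel transform}, on the \emph{window-signal space} $\cW\otimes\cS$. To pull all multiplicative operators back through $V$, one needs the range of $V$ to be the whole coefficient space, up to the constraint imposed by the center of $G$. This is proved in \cite{LS} for two classes. The first consists of the diffeomorphism geometric wavelet transforms (DGWT). The second consists of the simply dilated semi-direct product wavelet transforms (SPWT) that satisfy a \emph{closure hypothesis}: the pulled-back coordinate observables must be essentially self-adjoint on finite sums of simple tensors. The problem of classifying the case $V(\cW\otimes\cS)=L^2(G)$ is raised in \cite[Subsection 6.4]{LS}. Here we solve it for all Lie groups.

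Several lines of work bear on this problem. By \cite{DM,Fu}, $V$ is onto exactly when the von Neumann algebra of $G$ is a type I factor. A conull free dual orbit is a classical sufficient condition for semi-direct products \cite{KL}. Bieliavsky, Gayral, Neshveyev and Tuset study the type I factor property in connection with quantization \cite{BGNT1}, and obtain it from an iterated dual orbit condition \cite{BGNT2}. Another line is the orbit method. Duflo \cite{Du2} gives the Plancherel formula of almost algebraic groups in terms of coadjoint orbits, and we claim no novelty for our criterion within that class. For simply connected solvable groups, Belti\c t\u a and Belti\c t\u a describe the square integrable representations \cite{BB1} and determine when the regular representation is a factor \cite{BB2}. Last, Berge \cite{Be} asks the different question of when all square integrable representations together span $L^2(G)$.

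Our proof uses Duflo's metaplectic integrality condition and his reduction along abelian and Heisenberg normal subgroups \cite{Du1}, which is based on Mackey's theory \cite{Ma}. For a general Lie group the orbits need not be locally closed, and there may be infinitely many connected components. We handle the first difficulty with the tensor product structure of $\cW\otimes\cS$, and the second with a congruence argument.

\subsection{Main contribution}
\begin{itemize}
\item For a Lie group, $V$ is onto $L^2(G)$ if and only if there is an open dense coadjoint orbit with trivial stabilizer. For a general locally compact group, the question reduces to a totally disconnected stabilizer (Theorem \ref{thm:main}).
\item We give a necessary and sufficient condition for every central character, which covers transforms like the STFT (Theorem \ref{thm:twisted}).
\item The range theorem of \cite{LS} holds for every simply dilated SPWT, without the closure hypothesis. Its pull-back formulas hold on an explicit core (Theorems \ref{thm:spwt} and \ref{thm:core}).
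\item A DGWT satisfies the closure hypothesis if and only if its group is connected (Theorem \ref{thm:closure}).
\end{itemize}
We do not classify the finite or totally disconnected groups that can occur in the stabilizers. For finite groups this is the theory of groups of central type, see e.g.\ \cite{BGNT3}.

\subsection{Outline}
Section \ref{sec:1D} illustrates the results on the 1D wavelet transform. Section \ref{sec:prel} collects the general tools, and Section \ref{sec:cwt} recalls the classes of wavelet transforms. The range is characterized in Section \ref{sec:range}, and filters are treated in Section \ref{sec:filter}. The longer proofs are in Appendix \ref{app}.

\section{The one-dimensional case}\label{sec:1D}

This section is only an illustration. Its claims follow from the general results and their proofs.

\subsection{The range}
Let $G$ be the group of maps $x\mapsto ax+b$ with $a\neq0$, and let $\pi(b,a)f(x)=|a|^{-1/2}f((x-b)/a)$ in $L^2(\RR)$. The coadjoint action of $G$ on $\RR^2$ is
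\[
(b,a)\cdot(\omega,\tau)=(\omega/a,\ \tau+b\omega/a).
\]
The orbit $\{\omega\neq0\}$ is open and dense, and its stabilizers are trivial. Hence $V$ is onto $L^2(G)$. If only $a>0$ is allowed, this orbit splits into two half planes. The transform of analytic signals is therefore not onto $L^2$ of the connected group.

\subsection{The time observable}
The time observable multiplies $F(b,a)$ by $b$. If $F$ is a finite sum of wavelet transforms and $bF\in L^2(G)$, then
\[
\int_\RR F(b,a)\,db=0\quad\text{for almost every }a.
\]
This condition is closed in the graph norm of the observable, and it fails for $e^{-b^2}\mathbf 1_{[1,2]}(a)$. So finite sums of simple tensors are not a core, and a formula on simple tensors does not determine the time filters. To obtain a core, we cut off the scale variable and admit windows that do not satisfy the admissibility condition.

\section{Preliminaries}\label{sec:prel}

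Topological groups are second countable and locally compact. Representations are unitary and strongly continuous, and act in separable Hilbert spaces. We write $S^0$ for the identity component of a group $S$, and $\TT$ for the unit circle.

\subsection{Representations of topological groups}
A representation is \emph{isotypic} if it is a multiple of an irreducible one, or equivalently if its commutant is a type I factor. We use the following known facts.
\begin{enumerate}
\item[(F1)] Induction can be done in stages and commutes with direct integrals, and $\sigma\otimes\Ind_S^G\tau\cong\Ind_S^G(\sigma|_S\otimes\tau)$. A direct integral of representations equivalent to $\sigma$ is a multiple of $\sigma$ \cite{Fo,Di}.
\item[(F2)] Let $A$ be a closed normal abelian subgroup of $G$, and $G_\xi$ the stabilizer of $\xi\in\hat A$. If $A$ acts by $\xi$ in a representation $\sigma$ of $G_\xi$, then $\sigma$ and $\Ind_{G_\xi}^G\sigma$ have isomorphic commutants \cite{Ma}. This needs no regularity of the orbit space.
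\item[(F3)] A symmetric central element of the enveloping algebra of a connected Lie group is essentially self-adjoint on the smooth vectors of every representation \cite{NS}.
\item[(F4)] A connected group has a largest compact normal subgroup, and the quotient is a Lie group. Every group has an open subgroup that has arbitrarily small compact normal subgroups with Lie quotients \cite{MZ}.
\end{enumerate}
Suppose that $G^0$ is a Lie group. A small enough compact subgroup lies in $\ker\Ad$, so $G^0\ker\Ad$ is open by (F4). Hence every $G$-orbit in the dual of an invariant ideal is a countable union of $G^0$-orbits.

\subsection{Metaplectic covers}
For a real symplectic space $\cE\neq0$, let $Mp(\cE)$ be the connected double cover of $Sp(\cE)$, with kernel $\{1,\epsilon\}$. Put $Mp(0)=\{1,\epsilon\}$. If a group $S$ acts symplectically on $\cE$, we denote by $S_\cE$ the pull-back of this cover to $S$. A representation of $S_\cE$ is \emph{odd} if $\epsilon$ acts by $-1$.

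\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item The cover $S_\cE$ does not depend on the choice of an $S$-invariant symplectic form on $\cE$.
\item If $\cE=\cE_1\oplus\cE_2$ is an invariant orthogonal decomposition, then $S_\cE\cong(S_{\cE_1}\times_SS_{\cE_2})/\{1,(\epsilon,\epsilon)\}$.
\item If $W\subset\cE$ is invariant and isotropic, and $\cE'=W^\perp/W$, then $S_\cE\times_SS_{\cE'}$ has a locally constant character $\delta$ with $\delta(\epsilon,1)=\delta(1,\epsilon)=-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
These facts are standard \cite{Du1}. A full rotation in one symplectic plane generates both $\pi_1(Sp(\cE))$ and $\pi_1(SL(\cE))$. This gives 2. It also shows that $Mp(\cE)$ is the restriction of the connected double cover of $SL(\cE)$, which gives 1.

For 3, we may take $S$ to be the stabilizer of $W$ in $Sp(\cE)$, which retracts onto $GL(W)\times Sp(\cE')$. A full plane rotation in $GL(W)$ rotates two planes of $\cE$ and acts trivially on $\cE'$, so it lifts to a loop in both covers. A full plane rotation in $Sp(\cE')$ lifts to a loop in neither. Thus the double cover $(S_\cE\times_SS_{\cE'})/\{1,(\epsilon,\epsilon)\}$ is trivial over $S^0$. Its component group has order at most four, hence is abelian, and $(\epsilon,1)$ is nontrivial in it. A character of this group gives $\delta$.
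\end{proof}

\subsection{Zariski density}
A subset of a real affine space is \emph{Zariski dense} if no nonzero polynomial vanishes on it. Cosets of closed cocompact subgroups of $\RR^n$ are Zariski dense. Given an affine surjection, a set that is Zariski dense in each fiber over a Zariski dense set is itself Zariski dense.

\begin{lemma}\label{lem:zar}
Let $S$ be a group of affine automorphisms, and $\overline S$ its Zariski closure. Then $Sx$ is Zariski dense if and only if $\overline Sx$ is open. Such points $x$ form a Zariski open set.
\end{lemma}
\begin{proof}
The two orbits have the same Zariski closure. The set $\overline Sx$ is semialgebraic, so it has the same dimension as this closure \cite[Section 2.8]{BCR}. It is open exactly when the infinitesimal action of $\overline S$ has full rank at $x$.
\end{proof}

\section{Continuous wavelet transforms}\label{sec:cwt}

\subsection{The wavelet-Plancherel transform}
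An irreducible representation $\pi$ is \emph{square integrable} if it has a nonzero coefficient in $L^2(G)$, or equivalently if it is contained in the left regular representation. There is then a positive injective self-adjoint operator $K$, whose domain is the set of windows, such that \cite{DM}
\begin{equation}\label{eq:DM}
\ip{V_{f_1}[s_1]}{V_{f_2}[s_2]}=\ip{s_1}{s_2}\ip{Kf_2}{Kf_1},\qquad \pi(g)K\pi(g)^*=\Delta(g)^{1/2}K.
\end{equation}
Here $\Delta$ is the modular function. The window space $\cW$ is the completion of the set of windows in the norm $\norm{Kf}$. The tensor product $\cW\otimes\cS$ is conjugate linear in $\cW$, and $V(f\otimes s)=V_f[s]$ extends to an isometry on it. The range of $V$ is the closed span of all subrepresentations of $L^2(G)$ that are equivalent to $\pi$ \cite[Theorem 2.33]{Fu}.

\subsection{Semi-direct product wavelet transforms}
In a SPWT \cite{LS2,LS}, the group has the form
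\[
G=(Z\times N_1)\rtimes H_1,\qquad H_{m-1}=N_m\rtimes H_m\quad(2\le m\le M),\qquad H_M=\{e\}.
\]
Here $Z$ is the center, which is compact. Each $N_m$ is a finite power of $\RR$, $\ZZ$, $\TT$ or a finite cyclic group, and we write it additively. We write $g=zg_1\cdots g_M$ and $h_m=g_{m+1}\cdots g_M$. The subgroups $L_m=ZN_1\cdots N_m$ are normal, and $G=L_m\rtimes H_m$. We denote by $\mathbf A_m(h)$ the action of $h\in H_m$ on $N_m=L_m/L_{m-1}$ by conjugation.

A \emph{quantity$_m$ transform} provides an $N_m$-valued observable $\bQ_m$ in $\cS$, namely a projection valued measure on $N_m$, such that for all bounded Borel functions $\psi$
\begin{equation}\label{eq:ccr}
\pi(g)^*\psi(\bQ_m)\pi(g)=\psi\big(g_m+\mathbf A_m(h_m)\bQ_m\big).
\end{equation}
The SPWT is \emph{simply dilated} if it has a quantity$_m$ transform for every $m\geq1$, and $\mathbf A_m$ is trivial whenever $N_m$ is compact. We will not need the second condition.

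\subsection{Geometric wavelet transforms}
A DGWT is a simply dilated SPWT with $G=\RR^n\rtimes H$, $\cS=L^2(\RR^n)$ and
\[
\pi(x,h)f(y)=|\det h|^{-1/2}f\big(h^{-1}(y-x)\big).
\]
Frequencies are row vectors. From the definition in \cite{LS} we use only that, for some $\omega_0$, the map $h\mapsto\omega_0h$ is a diffeomorphism from $H$ onto an open dense set $U\subset\RR^n$.

\section{The range of the wavelet-Plancherel transform}\label{sec:range}

\subsection{The coefficient space}
Let $Z$ be a compact central subgroup of $G$, possibly trivial, and let $\chi$ be the character by which it acts in $\pi$. The range of $V$ lies in
\[
L^2_\chi(G)=\{F\in L^2(G)\ :\ F(zg)=\overline{\chi(z)}F(g)\text{ for }z\in Z\}.
\]
Left translation in this space is $\Ind_Z^G\chi$. A \emph{phase space filter} is multiplication by a function in $L^\infty(G/Z)$. The next proposition is essentially contained in \cite{Fu,LS}.

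\begin{proposition}\label{prop:equiv}
The following are equivalent.
\begin{enumerate}
\item $V(\cW\otimes\cS)=L^2_\chi(G)$.
\item $V(\cW\otimes\cS)$ is invariant under all phase space filters.
\item $\Ind_Z^G\chi$ is isotypic.
\end{enumerate}
\end{proposition}
\begin{proof}
The description of the range in Section \ref{sec:cwt} shows that 1 and 3 are equivalent, and 1 clearly implies 2. Assume 2, and let $F\in L^2_\chi(G)$ be orthogonal to the range. Fix a window $f\ne0$. The function $\overline FV_f[s]\in L^1(G/Z)$ annihilates $L^\infty(G/Z)$, so it vanishes almost everywhere. As $s$ runs over an orthonormal basis, the functions $V_f[s]$ have no common zero. Hence $F=0$.
\end{proof}

Replacing $G$ by $(G\times\TT)/\{(z,\overline{\chi(z)}):z\in Z\}$ changes neither $G/Z$ nor the coefficient space. We can therefore assume that $Z=\TT$ and $\chi(t)=t$.

\begin{definition}
An \emph{extended phase space} is a group $G$ with a distinguished central circle $\TT$, such that $G^0$ is a Lie group. We denote by $\lambda^G$ the representation induced from the identity character of $\TT$, and call $G$ \emph{full} if $\lambda^G$ is isotypic.
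\end{definition}

Thus $G$ is full if and only if it has a square integrable representation whose wavelet-Plancherel transform is onto $L^2_\chi(G)$. Up to equivalence, this is then its only square integrable representation with central character $\chi$.

\subsection{Integral orbits}
Let $\fg$ be the Lie algebra of $G^0$, and let $E\in\fg$ satisfy $\exp(\theta E)=e^{i\theta}\in\TT$. The coadjoint action preserves the affine space
\[
\fg_1^*=\{\ell\in\fg^*:\ \ell(E)=1\}.
\]
The Lie algebra $\fg_\ell$ of the stabilizer $G_\ell$ is the radical of the form $B_\ell(Y,Y')=\ell([Y,Y'])$. Hence $G_\ell$ acts symplectically on $\fg/\fg_\ell$. Let $\tilde G_\ell$ be the resulting double cover, and $\tilde G_\ell^\circ$ the preimage of $G_\ell^0$ in it.

\begin{definition}
The functional $\ell$ is \emph{integral} if $\tilde G_\ell^\circ$ has an odd character $\chi_\ell$ with differential $i\ell|_{\fg_\ell}$. This character is then unique, and we put $\lambda_\ell=\Ind_{\tilde G_\ell^\circ}^{\tilde G_\ell}\chi_\ell$.
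\end{definition}

These are Duflo's admissible functionals; we avoid that word because it has another meaning for wavelets. Whether $\ell$ is integral, and whether $\lambda_\ell$ is isotypic, depend only on the orbit of $\ell$.

\subsection{Characterization of surjectivity}

\begin{theorem}\label{thm:twisted}
An extended phase space $G$ is full if and only if the following two conditions hold.
\begin{enumerate}
\item Exactly one $G$-orbit in $\fg_1^*$ is both Zariski dense and integral.
\item For $\ell$ in this orbit, $\lambda_\ell$ is isotypic.
\end{enumerate}
In this case $G_\ell^0$ is a torus.
\end{theorem}

If $G$ is a Lie group, $\lambda_\ell$ is a twisted regular representation of the discrete group $\Gamma=G_\ell/G_\ell^0$. Its von Neumann algebra has a faithful tracial state and contains $|\Gamma|$ linearly independent unitaries. Condition 2 then says that $\Gamma$ is finite and that $\tilde G_\ell$ has only one irreducible representation in which $\tilde G_\ell^\circ$ acts by $\chi_\ell$.

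Without a central character the criterion becomes simpler.

\begin{theorem}\label{thm:main}
Let $\pi$ be a square integrable representation of $G$.
\begin{enumerate}
\item If $G$ is a Lie group, then $V(\cW\otimes\cS)=L^2(G)$ if and only if $G$ has an open dense orbit in $\fg^*$ with trivial stabilizer.
\item In general, $V(\cW\otimes\cS)=L^2(G)$ if and only if $G^0$ is a Lie group, some $\ell\in\fg^*$ has an open dense orbit, and the odd part of the regular representation of the totally disconnected group $\tilde G_\ell$ is isotypic.
\end{enumerate}
In both cases, the condition on $G$ implies that $G$ has exactly one square integrable representation, up to equivalence.
\end{theorem}

Both theorems are proved in Appendix \ref{app}.

\begin{example}
For the STFT in $L^2(\RR^n)$, the space $\fg_1^*$ is a single orbit, with stabilizer $\TT$. For the STFT in $\ell^2(\ZZ)$, the group acts on $\fg_1^*\cong\RR$ by integer translations, with stabilizer $\TT^2$. Every orbit is Zariski dense, and only $\ZZ$ is integral. Both groups are full. The second shows that Zariski density cannot be replaced by openness in Theorem \ref{thm:twisted}.
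\end{example}

\begin{example}
Let $G\neq\{e\}$ be a Lie group for which $V$ is onto $L^2(G)$, and let $\ell$ lie in the open dense orbit. The orbit of $-\ell$ is also open, so $-\ell=g\ell$ for some $g$. Since the stabilizer is trivial, $g$ has order two. Thus every such group contains an analogue of the reflection in the 1D wavelet and shearlet groups, and $V$ is never onto for a nontrivial torsion-free Lie group. The same symmetry is used for simply connected solvable groups in \cite{BB1}.
\end{example}

\section{Phase space filtering without the closure hypothesis}\label{sec:filter}

\subsection{The range for semi-direct product wavelet transforms}

\begin{theorem}\label{thm:spwt}
If a SPWT has a quantity$_m$ transform for every $m\ge1$, then $V(\cW\otimes\cS)=L^2_\chi(G)$. In particular, the range is invariant under all phase space filters.
\end{theorem}
\begin{proof}
For $\xi\in\hat N_m$ and $g\in L_m$, relation \eqref{eq:ccr} gives
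\begin{equation}\label{eq:weyl}
\xi(\bQ_m)\pi(g)\xi(\bQ_m)^*=\xi(g_m)\pi(g).
\end{equation}
Hence, by (F1),
\[
\Ind_{L_{m-1}}^{L_m}(\pi|_{L_{m-1}})\cong\pi|_{L_m}\otimes\Ind_{L_{m-1}}^{L_m}1\cong\int_{\hat N_m}^\oplus\xi\otimes\pi|_{L_m}\,d\xi
\]
is a multiple of $\pi|_{L_m}$. Inducing in stages shows that $\Ind_Z^G(\pi|_Z)$ is a multiple of $\pi$. It contains $\Ind_Z^G\chi$, so Proposition \ref{prop:equiv} applies.
\end{proof}

\subsection{The pull-back of observables on a core}
We keep the assumption of Theorem \ref{thm:spwt}. Let $\bT_m$ be the pull-back by $V$ of the observable $g_m$, and let $\bT_m^k$ be its coordinates. They are self-adjoint if $N_m$ is a power of $\RR$ or $\ZZ$, and unitary otherwise. We compute them recursively, from $m=M$ down to $m=1$.

Let $\cS_m$ be the space of signals whose spectral measure for $\bQ_m$ has compact support. Let $\mathcal B_m$ be the space of $f\in\cS_m$ for which there is a constant $C$ with
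\begin{equation}\label{eq:bessel}
\int_{L_m}|\ip{s}{\pi(l)f}|^2\,dl\le C\norm s^2\qquad(s\in\cS).
\end{equation}
Such an $f$ need not be a window, but $f_r=e^{-r(\log K)^2}f$ is a window for every $r>0$. For $f\in\mathcal B_m$, $s\in\cS_m$ and $\phi\in C_c(H_m)$, we define the \emph{localized tensor}
\[
f\otimes_\phi s=\lim_{r\downarrow0}\ \phi(\bT_{m+1},\dots,\bT_M)(f_r\otimes s).
\]
This definition involves only the observables that precede $\bT_m$ in the recursion.

\begin{theorem}\label{thm:core}
The limit exists, and the localized tensors span a dense subspace $\mathcal C_m$ of $\cW\otimes\cS$.
\begin{enumerate}
\item If $N_m$ is a power of $\RR$ or $\ZZ$, then $\mathcal C_m$ is a core for each $\bT_m^k$ and for the tuple $\bT_m$, and
\[
\bT_m^k(f\otimes_\phi s)=f\otimes_\phi\bQ_m^ks-\sum_j(\bQ_m^jf)\otimes_{\mathbf A_m^{kj}\phi}s,
\]
where $\mathbf A_m^{kj}$ are the matrix entries of $\mathbf A_m$.
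\item If $N_m$ is compact and $\xi\in\hat N_m$, then
\[
\xi(\bT_m)(f\otimes_\phi s)=\sum_{\eta\in\hat N_m}\big(\eta(\bQ_m)f\big)\otimes_{\phi_\eta}\big(\xi(\bQ_m)s\big).
\]
Here $\phi_\eta$ is $\phi$ times the indicator of $\{h:\xi\circ\mathbf A_m(h)=\eta\}$, and the sum is finite.
\end{enumerate}
\end{theorem}

Apart from the cut-off $\phi$, these formulas have the shape found in \cite[Subsection 6.3]{LS}. The gain is that they now always determine the observables, and hence all filters.

\subsection{The closure hypothesis for geometric wavelet transforms}

\begin{theorem}\label{thm:closure}
Consider a DGWT. Let $\mathcal D$ be the space of finite sums of simple tensors that lie in the domain of the position observable $\bT_1$. The following are equivalent.
\begin{enumerate}
\item Every $\bT_1^k$ is essentially self-adjoint on $\mathcal D$.
\item $\mathcal D$ is a core for the tuple $\bT_1$.
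\item $G$ is connected.
\end{enumerate}
For $m\geq2$, the finite sums of simple tensors in the domain of $\bT_m$ always form a core.
\end{theorem}

So the closure hypothesis holds for the rotation-dilation transform in $\RR^2$, and fails for the 1D wavelet and shearlet transforms. In particular it does not follow from the surjectivity of $V$, as is assumed in the treatment of DGWTs in \cite{LS}. Theorems \ref{thm:core} and \ref{thm:closure} are proved in Appendix \ref{app}.

\appendix
\section{Proofs}\label{app}

\subsection{Two lemmas on orbits}
The first lemma belongs to the Mackey analysis of square integrable representations (compare \cite{Su,An,DM}). The proof below makes no assumption on the orbit space.

\begin{lemma}\label{lem:one}
Let $\pi$ be a square integrable representation of $G$, and $A$ a closed normal abelian subgroup. The spectral measure of $\pi|_A$ is concentrated on one $G$-orbit in $\hat A$.
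\end{lemma}
\begin{proof}
We have $\Delta=1$ on $A$. Hence $[\Pi(a,a')F](x)=F(a^{-1}xa')$ is a representation of $A\times A$ in $L^2(G)$, and $K$ commutes with $\pi(A)$. We label the character $\xi(a)\overline{\eta(a')}$ of $A\times A$ by $(\xi,\eta)$.

Decompose $L^2(G)$ over the cosets $gA$. On $L^2(gA)\cong L^2(A)$, the operator $\Pi(a,a')$ is translation by $(g^{-1}ag)a'^{-1}$. After a Fourier transform it is multiplication by $(g\eta)(a)\overline{\eta(a')}$, $\eta\in\hat A$. So the spectral measure of $\Pi$ is concentrated on the $\sigma$-compact set $R=\{(g\eta,\eta):g\in G,\ \eta\in\hat A\}$.

Let $\nu_s$ be the spectral measure of a vector $s$ for $\pi|_A$. For a window $f\ne0$, \eqref{eq:DM} gives
\[
\ip{\Pi(a,a')V_f[s]}{V_f[s]}=\ip{\pi(a)s}{s}\,\overline{\ip{\pi(a')Kf}{Kf}}.
\]
Therefore the product measure $\nu_s\times\nu_{Kf}$ is concentrated on $R$. Choose $s$ of maximal spectral type. By Fubini's theorem, $\nu_s(\hat A\setminus G\eta)=0$ for some $\eta$.
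\end{proof}

\begin{lemma}\label{lem:cong}
Let $S$ be a group of affine automorphisms of $\RR^{d+r}$ that preserves $X=\RR^d\times\ZZ^r$. If the complement $Y$ of an orbit in $X$ is not Zariski dense, then $Y$ is a null set of $X$.
\end{lemma}
\begin{proof}
The group $S$ permutes the components of $X$ by integer affine maps of $\ZZ^r$. Let $\Sigma\subset\ZZ^r$ index the components contained in the Zariski closure of $Y$. This set is invariant. In every other component $Y$ is null, so $S$ is transitive on $\ZZ^r\setminus\Sigma$. It remains to show that $\Sigma$ is empty.

The set $\Sigma$ is not Zariski dense in $\RR^r$. Vanishing at an integer point is a rational linear condition on the coefficients of a polynomial, so a nonzero polynomial $q$ with integer coefficients vanishes on $\Sigma$. Choose $n_1\in\ZZ^r$ with $q(n_1)\neq0$, and an integer $k>|q(n_1)|$.

Suppose that $n_0\in\Sigma$. The Zariski dense set $n_0+k\ZZ^r$ contains some $n_2\notin\Sigma$. Take $g\in S$ with $gn_2=n_1$. Then $gn_0\equiv n_1$ modulo $k$, and hence $0=q(gn_0)\equiv q(n_1)$ modulo $k$. This contradicts the choice of $k$.
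\end{proof}

\subsection{The reduction step}
Let $G$ be an extended phase space, $\fn$ the largest nilpotent ideal of $\fg$, and $\Aut(\fg,E)$ the group of automorphisms of $\fg$ that fix $E$. For an invariant ideal $\fa\ni E$, put $\fa_1^*=\{\xi\in\fa^*:\xi(E)=1\}$. For $\xi\in\fa_1^*$, let $G_\xi$ be its stabilizer, with Lie algebra $\fg_\xi$, and put
\[
\Phi_\xi=\{\ell\in\fg_1^*:\ell|_\fa=\xi\},\qquad \fg^\xi=\fg_\xi/(\fg_\xi\cap\ker\xi).
\]
Restriction gives an affine surjection $\Phi_\xi\to(\fg^\xi)_1^*$, which we denote by $\ell\mapsto\ell'$.

\begin{lemma}\label{lem:red}
Suppose that $\fn\neq\RR E$. Then there is an $\Aut(\fg,E)$-invariant ideal $\fa\ni E$ and a $G$-invariant set $X\subset\fa_1^*$ that contains the restrictions of all integral functionals. In suitable affine coordinates, $\fa_1^*=\RR^{d+r}$ and $X=\RR^d\times\ZZ^r$. For each $\xi\in X$ we have $\dim\fg^\xi<\dim\fg$, and there is an extended phase space $G^\xi$ with Lie algebra $\fg^\xi$, such that the following hold.
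\begin{enumerate}
\item[(R1)] Two elements of $\Phi_\xi$ are $G$-conjugate if and only if their images are $G^\xi$-conjugate.
\item[(R2)] $\ell\in\Phi_\xi$ is integral if and only if $\ell'$ is. In that case, $\lambda_\ell$ is isotypic if and only if $\lambda_{\ell'}$ is.
\item[(R3)] $G$ is full if and only if, for some $\xi$, the orbit $G\xi$ is conull in $X$ and $G^\xi$ is full.
\item[(R4)] If $\dim G^0\xi=d$, $\ell\in\Phi_\xi$ and $(G^\xi_{\ell'})^0$ is a torus, then $G_\ell^0$ is a torus.
\end{enumerate}
\end{lemma}
\begin{proof}
The subgroup $N=\exp\fn$ is closed, and its center is connected. If this center is larger than $\TT$, let $\fa$ be its Lie algebra. Otherwise $N/\TT$ is simply connected, so all analytic subgroups of $N$ that contain $\TT$ are closed. In this case let $\fn^c$ be the last nonzero term of the lower central series $\fn=\fn^1\supset\fn^2\supset\cdots$. Then $\fn^c=\RR E$ and $c\ge2$, and we put $\fa=\fn^{c-1}$. This ideal is abelian if $c\geq3$, and is a Heisenberg algebra if $c=2$. In all cases $A=\exp\fa$ is a closed normal subgroup that properly contains $\TT$.

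\medskip\noindent\emph{The abelian case.}
Identify $\hat A$ with a subgroup of $\fa^*$ through $\xi(\exp Y)=e^{i\xi(Y)}$, and put $X=\hat A\cap\fa_1^*$. The maximal torus $T_A$ of $A$ is normal in $G$, hence central in $G^0$. It therefore lies in every $G_\ell^0$ and lifts to $\tilde G_\ell$. Since $A$ is the product of $T_A$ and a vector group, integral functionals restrict to elements of $X$.

For $\xi\in X$, let $A_0\subset A$ be the kernel of $\xi$, with Lie algebra $\fa_0$. Then $A=\TT\times A_0$, so $A_0$ is connected and of positive dimension. Put $G^\xi=G_\xi/A_0$.

Let $\ell\in\Phi_\xi$. The $B_\ell$-orthogonal complement of $\fa$ is $\fg_\xi$, and that of $\fg_\xi$ is $\fa+\fg_\ell$. For $Y\in\fa_0$ we have $(\operatorname{ad}Y)^2=0$, so
\[
\exp(Y)\ell=\ell-B_\ell(Y,\cdot).
\]
The functionals $B_\ell(Y,\cdot)$ fill the annihilator of $\fg_\xi$. Thus the fibers of $\ell\mapsto\ell'$ are the $A_0$-orbits, which proves (R1). It also follows that
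\begin{equation}\label{eq:stab}
G_\ell\to G^\xi_{\ell'}\quad\text{is onto, with connected kernel }\exp(\fa_0\cap\fg_\ell).
\end{equation}
The space $\fa\cap\fg_\ell$ is the annihilator of the tangent space of $G^0\xi$ at $\xi$. If $\dim G^0\xi=d$, it is the Lie algebra of $T_A$. Under the assumptions of (R4), \eqref{eq:stab} therefore shows that $G_\ell^0$ is compact and solvable, hence a torus.

For (R2), put $S=G_\ell$, $\cE=\fg/\fg_\ell$ and $W=(\fa+\fg_\ell)/\fg_\ell$. Then $W$ is isotropic, and $\cE'=W^\perp/W$ equals $\fg^\xi/\fg^\xi_{\ell'}$. Let $D=S_\cE\times_SS_{\cE'}$, and let $D^\circ$ be the preimage of $S^0$ in $D$. There are surjections
\[
p_1:D\to\tilde G_\ell,\qquad p_2:D\to\tilde G^\xi_{\ell'}.
\]
The kernel of $p_1$ is generated by $(1,\epsilon)$. By \eqref{eq:stab}, the kernel of $p_2$ is generated by $(\epsilon,1)$ and a connected group on whose Lie algebra $\ell$ vanishes. Moreover, $D^\circ$ is the preimage of both $\tilde G_\ell^\circ$ and $(\tilde G^\xi_{\ell'})^\circ$. With $\delta$ as in Lemma \ref{lem:cover}, the identity $\chi_{\ell'}\circ p_2=\delta\cdot(\chi_\ell\circ p_1)$ on $D^\circ$ therefore defines either character from the other. Inducing gives $\lambda_{\ell'}\circ p_2\cong\delta\otimes(\lambda_\ell\circ p_1)$, which proves (R2).

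For (R3), the restriction $\lambda^G|_A$ is a multiple of $\int_X^\oplus\eta\,d\eta$. If $G$ is full, the irreducible component of $\lambda^G$ is square integrable, so Lemma \ref{lem:one} gives a conull orbit. Whenever $G\xi$ is conull, (F1) shows that
\[
\lambda^G\cong\int_X^\oplus\Ind_A^G\eta\,d\eta\quad\text{is a multiple of}\quad\Ind_A^G\xi\cong\Ind_{G_\xi}^G\lambda^{G^\xi}.
\]
By (F2), it is isotypic if and only if $\lambda^{G^\xi}$ is.

\medskip\noindent\emph{The Heisenberg case.}
Now $A$ is a reduced Heisenberg group with center $\TT$. Put $X=\fa_1^*$, on which $A/\TT$ acts simply transitively. Thus $G=AG_\xi$ and $A\cap G_\xi=\TT$. The group $G_\xi$ acts symplectically on $\fv=\ker\xi$, and $\fg=\fv\oplus\fg_\xi$. The circle $\TT$ lifts canonically to the cover $(G_\xi)_\fv$, and we put
\[
G^\xi=(G_\xi)_\fv/\{1,(-1)\epsilon\}.
\]
The map $\ell\mapsto\ell'$ is a $G_\xi$-equivariant bijection, and $G_\ell/\TT\cong G^\xi_{\ell'}/\TT$. This gives (R1) and (R4).

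For (R2), put $S=G_\ell$ and $\cE'=\fg_\xi/\fg_\ell$. The decomposition $\fg/\fg_\ell=\fv\oplus\cE'$ is orthogonal, because $[\fg_\xi,\fv]\subset\fv$. By Lemma \ref{lem:cover}, both $\tilde G_\ell$ and $\tilde G^\xi_{\ell'}$ are quotients of $D=S_\fv\times_SS_{\cE'}$. Each of $\chi_\ell$ and $\chi_{\ell'}$ amounts to a character of the preimage of $S^0$ in $D$ that has differential $i\ell$ and equals $-1$ at $(\epsilon,1)$ and at $(1,\epsilon)$. So one exists exactly when the other does, and $\lambda_\ell$ and $\lambda_{\ell'}$ lift to the same representation of $D$.

For (R3), let $\rho$ be the Schr\"odinger representation of $A$. By the Stone--von Neumann theorem, $\lambda^G$ is a multiple of $\Ind_A^G\rho$. The metaplectic representation \cite{Fo2} extends $\rho$ to an odd representation $\tilde\rho$ of $A\rtimes(G_\xi)_\fv$ in which the circle of the second factor acts trivially. This group maps onto $G$. The preimage of $A$ is $A\times\TT\times\{1,\epsilon\}$, and the lift of $\rho$ to it is $\tilde\rho$ times the character $(a,t,\epsilon^j)\mapsto(-1)^jt$. By (F1), the lift of $\Ind_A^G\rho$ is $\tilde\rho\otimes\lambda^{G^\xi}$. Here $A$ acts irreducibly on the first factor and trivially on the second. So the commutant is that of $\lambda^{G^\xi}$, which proves (R3).
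\end{proof}

\subsection{Proof of Theorem \ref{thm:twisted}}
Let $\Lambda(G)\subset\fg_1^*$ be the set of integral functionals. Call $\ell$ \emph{generic} if its orbit under $\Aut(\fg,E)$ is open in $\fg_1^*$. We prove three statements by induction on $\dim\fg$.
\begin{enumerate}
\item[(a)] $\Lambda(G)$ is Zariski dense.
\item[(b)] Let $\cO\subset\Lambda(G)$ be an orbit on which $\lambda_\ell$ is isotypic. If $\Lambda(G)\setminus\cO$ is not Zariski dense, then $G$ is full.
\item[(c)] If $G$ is full, then some Zariski dense orbit $\cO\subset\Lambda(G)$ contains all generic integral functionals. For $\ell\in\cO$, $\lambda_\ell$ is isotypic and $G_\ell^0$ is a torus.
\end{enumerate}
These imply the theorem, by Lemma \ref{lem:zar}. Indeed, if there is a Zariski dense orbit, then the orbits that are not Zariski dense lie in one proper algebraic set, so (b) gives sufficiency. Since $\Aut(\fg,E)$ is algebraic, Zariski dense orbits consist of generic points, so (c) gives necessity.

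\subsubsection*{The case $\fn=\RR E$}
The derived algebra of the radical lies in $\fn$, which is central. So the radical is nilpotent, and $\fg=\RR E\oplus\fs$ with $\fs=[\fg,\fg]$ semisimple.

If $\fs=0$, then $\fg_1^*$ is a single integral point $\ell$, and $\tilde G_\ell=G\times\{1,\epsilon\}$. The restriction of $\lambda_\ell$ to $G$ is $\lambda^G$, and (a)--(c) are immediate.

Let $\fs\neq0$. The Casimir element of $\fs$ is fixed by $\Ad(G)$. By (F3) and Schur's lemma, it acts as a scalar in every isotypic representation of $G$. However, $\lambda^G|_{G^0}$ is a multiple of $\lambda^{G^0}$, where it acts as a differential operator of order two. So $G$ is not full, and (c) is vacuous.

Identify $\fg_1^*$ with $\fs$ by the Killing form, and let $\fh\subset\fs$ be a Cartan subalgebra. For regular $\ell\in\fh$, the group $C=G_\ell^0$ has Lie algebra $\RR E\oplus\fh$. Neither $C$ nor, by Lemma \ref{lem:cover}, its cover $\tilde C$ depends on $\ell$. The group $\tilde C$ is abelian, so the character $(t,\epsilon^j)\mapsto(-1)^jt$ of $\TT\times\{1,\epsilon\}$ extends to it. The differentials of the extensions give a coset of the closed cocompact subgroup $\widehat{C/\TT}$ of $\fh^*\cong\fh$. Hence the Zariski closure of $\Lambda(G)$ contains $\fh$. It then contains $G\fh$, which has interior points. This proves (a).

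By (a), an orbit as in (b) would be Zariski dense. But the Killing quadratic form is constant on orbits, so (b) is vacuous.

\subsubsection*{The case $\fn\neq\RR E$}
We apply Lemma \ref{lem:red}.

(a) By (R2) and induction, $\Lambda(G)\cap\Phi_\xi$ is Zariski dense in $\Phi_\xi$ for every $\xi\in X$. Since $X$ is Zariski dense in $\fa_1^*$, (a) follows.

(b) Let $p\neq0$ be a polynomial that vanishes on $\Lambda(G)\setminus\cO$. The orbit $\cO$ lies over an orbit $G\xi\subset X$. By the proof of (a), $p$ vanishes on $\Phi_\eta$ for every $\eta\in X\setminus G\xi$. So $X\setminus G\xi$ is not Zariski dense, and $G\xi$ is conull by Lemma \ref{lem:cong}.

Since $p$ cannot vanish on all fibers over $X$, we may choose $\xi$ within its orbit so that $p|_{\Phi_\xi}\neq0$. Let $\cO'$ be the $G^\xi$-orbit that corresponds to $\cO$ by (R1). Then $p$ vanishes on the preimage of $\Lambda(G^\xi)\setminus\cO'$ in $\Phi_\xi$, so $\Lambda(G^\xi)\setminus\cO'$ is not Zariski dense. By (R2) and induction $G^\xi$ is full, and by (R3) so is $G$.

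(c) By (R3), there is a conull orbit $G\xi$ with $G^\xi$ full. An orbit $G\eta\subset X$ is open if $\dim G^0\eta=d$, and null otherwise. So $G\xi$ is the only orbit of dimension $d$ in $X$. Let $\cO'$ be given by (c) for $G^\xi$, and let $\cO$ be the corresponding $G$-orbit. It is Zariski dense in every fiber over $G\xi$, hence in $\fg_1^*$. By (R2) and (R4) it is integral, $\lambda_\ell$ is isotypic on it, and $G_\ell^0$ is a torus.

Now let $\ell$ be any generic integral functional, and put $\eta=\ell|_\fa\in X$. For $\zeta\in\fa_1^*$, the number $\dim G^0\zeta$ is the rank of the pairing $\zeta([\cdot,\cdot])$ on $\fg\times\fa$. It is constant on orbits of $\Aut(\fg,E)$, and maximal on a dense set. The orbit of $\eta$ under $\Aut(\fg,E)$ is open, so $\dim G^0\eta\geq\dim G^0\xi=d$. Hence $\eta\in G\xi$, and we may assume that $\eta=\xi$.

The stabilizer of $\xi$ in $\Aut(\fg,E)$ then has an open orbit through $\ell$ in $\Phi_\xi$. It acts on $\fg^\xi$ by automorphisms that fix $E$, so $\ell'$ is generic. By (R2) and induction $\ell'\in\cO'$, and so $\ell\in\cO$. \qed

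\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:equiv}, we must decide when the regular representation is isotypic. This also gives the last sentence of the theorem. We apply Theorem \ref{thm:twisted} to $G\times\TT$, and drop the circle factor from the notation.

\emph{Sufficiency in 2.} The union of all open orbits is $\{\ell:\det B_\ell\neq0\}$. An open dense orbit equals this set, so it is the only Zariski dense orbit. On it $G_\ell^0$ is trivial. Hence $\ell$ is integral, and $\lambda_\ell$ is the odd part of the regular representation of $\tilde G_\ell$. Theorem \ref{thm:twisted} applies.

\emph{Necessity in 2.} Suppose that the regular representation is isotypic. The vectors fixed by a compact normal subgroup form a nonzero subrepresentation. So this subgroup acts trivially in $L^2(G)$, and is trivial. By (F4), $G^0$ is a Lie group.

Let $G\ell$ be the orbit of Theorem \ref{thm:twisted}, and let $\ft$ be the Lie algebra of the torus $T=G_\ell^0$. The functional $3\ell$ has a Zariski dense orbit, and it is integral with character $\chi_\ell^3$. By uniqueness, $g\ell=3\ell$ for some $g$. This element normalizes $T$, so it acts on $\ft^*$ by an automorphism of the lattice $\hat T$. An integer matrix of determinant $\pm1$ cannot have the eigenvalue $3$. Therefore $\ell|_\ft=0$.

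Suppose that $\ft\neq0$. By averaging, the space $(\fg^*)^T$ of $T$-fixed functionals maps onto $\ft^*$. So the functionals $\ell_1$ with $\ell_1|_\ft\in\hat T\setminus\{0\}$ are Zariski dense in $(\fg^*)^T$. The conditions that $G\ell_1$ is Zariski dense and that $\dim\fg_{\ell_1}\leq\dim\ft$ are Zariski open, and they hold at $\ell$. Choose $\ell_1\in(\fg^*)^T$ with all three properties. Then $G_{\ell_1}^0=T$, with the same double cover by Lemma \ref{lem:cover}. Multiplying $\chi_\ell$ by the character $\ell_1|_\ft$ of $T$ shows that $\ell_1$ is integral. It is not conjugate to $\ell$, because it does not vanish on $\fg_{\ell_1}$. This contradicts uniqueness.

Hence $\ft=0$, and $G\ell$ is open. Every open orbit is Zariski dense and integral, so $G\ell$ is the only one. It therefore equals $\{\ell_1:\det B_{\ell_1}\neq0\}$, which is dense. The condition on $\tilde G_\ell$ is condition 2 of Theorem \ref{thm:twisted}.

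\emph{Part 1.} If $G$ is a Lie group and $G\ell$ is open, then $G_\ell$ is discrete. As noted after Theorem \ref{thm:twisted}, $\lambda_\ell$ can be isotypic only if $G_\ell$ is finite. The image of a finite group in $Sp(\fg)$ lies in a unitary group, whose metaplectic cover has the odd character $\det^{1/2}$. So $\lambda_\ell$ is a character times the regular representation of $G_\ell$. This is isotypic exactly when $G_\ell=\{e\}$. \qed

\subsection{Proof of Theorem \ref{thm:core}}
We use the notation $V_f[s]$ for arbitrary $f\in\cS$, and regard $\phi$ as the function $g\mapsto\phi(h_m)$.

\emph{The limit.} Write $g=hl$ with $h\in H_m$ and $l\in L_m$. The Haar measure is $dh\,dl$, and $V_f[s](hl)=V_f[\pi(h)^*s](l)$. So \eqref{eq:bessel} gives $\norm{\phi V_f[s]}^2\leq C\norm\phi_2^2\norm s^2$ for all $s\in\cS$. By \eqref{eq:DM},
\[
V_{K^{it}f}[s]=\Delta^{-it/2}\,V_f[K^{-it}s].
\]
Hence $t\mapsto\phi V_{K^{it}f}[s]$ is bounded and continuous in $L^2(G)$. The vector $f_r$ is the average of $K^{it}f$ against a Gaussian that concentrates at $t=0$ as $r\downarrow0$. So the limit exists, and
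\begin{equation}\label{eq:loc}
V(f\otimes_\phi s)=\phi\,V_f[s].
\end{equation}

\emph{Density.} Let $f_0$ be a window, and choose $u\in C_c(G)$ with $f_1=\pi(u)f_0\neq0$. By the Cauchy--Schwarz inequality,
\[
\int_{L_m}|V_{f_1}[s](l)|^2dl\leq\norm u_1\int_G|V_{f_0}[s](x)|^2\int_{L_m}|u(l^{-1}x)|\,dl\,dx.
\]
The inner integral is a continuous compactly supported function on $G/L_m$. So $f_1$ satisfies \eqref{eq:bessel}.

By \eqref{eq:weyl}, the unitaries $\xi(\bQ_m)$ preserve \eqref{eq:bessel}, with the same constant. By Fourier inversion, $\psi(\bQ_m)$ preserves \eqref{eq:bessel} for every $\psi\in C_c^\infty(N_m)$. Thus $\mathcal B_m\neq\{0\}$, and $\mathcal B_m$ is invariant under the coordinates $\bQ_m^j$.

Both $\cS_m$ and $\mathcal B_m$ are invariant under $\pi(G)$, by \eqref{eq:ccr} and the normality of $L_m$. By \eqref{eq:loc}, $V\mathcal C_m$ is a nonzero space that is invariant under left and right translations. On $V(\cW\otimes\cS)$, the two-sided regular representation is the outer tensor product of $\overline\pi$ and $\pi$, which is irreducible. So $\mathcal C_m$ is dense.

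\emph{The formulas.} In case 1, \eqref{eq:ccr} gives the pointwise identity
\[
V_f[\bQ_m^ks](g)=g_m^kV_f[s](g)+\sum_j\mathbf A_m^{kj}(h_m)V_{\bQ_m^jf}[s](g).
\]
In case 2 it gives
\[
\xi(g_m)V_f[s](g)=V_{\eta(\bQ_m)f}[\xi(\bQ_m)s](g),\qquad\eta=\xi\circ\mathbf A_m(h_m).
\]
Here $\eta$ is locally constant in $h_m$, since $\hat N_m$ is discrete. Multiplying by $\phi$ and using \eqref{eq:loc} proves both formulas.

\emph{The core.} Let $C_f,C_s\subset N_m$ be the spectral supports of $f$ and $s$. By \eqref{eq:ccr}, $\phi V_f[s]$ vanishes unless $g_m$ lies in the compact set $C_s-\mathbf A_m(\operatorname{supp}\phi)C_f$. So in case 1, $\mathcal C_m$ is a dense invariant space of analytic vectors for each $\bT_m^k$ and for $\sum_k(\bT_m^k)^2$. By Nelson's theorem \cite{Ne}, it is a core for each of these operators. A core for the last one is dense in its form domain, which is the domain of the tuple. \qed

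\subsection{Proof of Theorem \ref{thm:closure}}
The Haar measure of $G$ is $|\det h|^{-1}dx\,dh$. So
\[
[JF](\omega)(h)=|\det h|^{-1/2}\int_{\RR^n}F(x,h)e^{-2\pi i\omega x}\,dx
\]
defines a unitary operator $J:L^2(G)\to L^2(\RR^n;L^2(H))$. Under $JV$, the observable $\bT_1^k$ becomes $\frac i{2\pi}\partial_{\omega_k}$, and the domain of the tuple becomes the Sobolev space $H^1(\RR^n;L^2(H))$. By Parseval's identity,
\begin{equation}\label{eq:J}
[JV(f\otimes s)](\omega)(h)=\hat s(\omega)\overline{\hat f(\omega h)}.
\end{equation}
For $\omega=\omega_0h'$, the right-hand side is $\hat s(\omega)$ times the left translate by $h'^{-1}$ of the function $\overline{\hat f(\omega_0\,\cdot)}$. The norm of this function in $L^2(H)$ is $\norm f_\cW$, so the description extends to all $f\in\cW$.

Let $p(\omega)$ be the determinant of the infinitesimal action of $H$ at $\omega$. It is a polynomial, and is nonzero exactly when the orbit of $\omega$ is open. Since $U$ is dense, $U=\{p\neq0\}$.

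\emph{1 implies 3.} Let $u\in JV\mathcal D$. For almost every $\omega=\omega_0h'$, the vector $u(\omega)$ is the translate by $h'^{-1}$ of a vector in a fixed finite dimensional subspace of $L^2(H)$. On almost every line parallel to the $k$-th axis, this holds almost everywhere, $u$ has a locally absolutely continuous representative, and $p$ has finitely many zeros.

Let $\omega$ approach one of these zeros along the line. Then $h'$ leaves every compact subset of $H$, while $\norm{u(\omega)}$ stays bounded. Coefficients of the regular representation vanish at infinity, so $u(\omega)\to0$ weakly. By continuity, $u$ vanishes at that zero of $p$.

Let $U_0$ be a connected component of $U$. By the last paragraph, $\mathbf 1_{U_0}u$ is locally absolutely continuous on these lines, with derivative $\mathbf 1_{U_0}\partial_{\omega_k}u$. By \eqref{eq:J}, it again comes from a finite sum of simple tensors. So multiplication by $\mathbf 1_{U_0}$ preserves $JV\mathcal D$ and commutes there with all $\partial_{\omega_k}$. If 1 holds, it commutes with their closures, and hence with all translations of $\RR^n$. Then $U_0$ is conull, so $U=U_0$, and $G$ is connected.

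\emph{3 implies 2.} If $U$ is connected, no irreducible factor of $p$ changes sign. The zero set of an irreducible real polynomial that does not change sign has dimension at most $n-2$ \cite[Theorem 4.5.1]{BCR}. Thus the closed set $\RR^n\setminus U$ has $\sigma$-finite $(n-2)$-dimensional Hausdorff measure. Such a set has zero capacity, so $C_c^\infty(U)$ is dense in $H^1(\RR^n)$ \cite[Chapter 2]{HKM}. It follows that $C_c^\infty(U\times H)$ is dense in $H^1(\RR^n;L^2(H))$.

The diffeomorphism $(\omega,h)\mapsto(\omega h,\omega)$ identifies $C_c^\infty(U\times H)$ with $C_c^\infty(U\times U)$. In the latter, finite sums of products of functions in $C_c^\infty(U)$ are dense for the test function topology. By \eqref{eq:J}, these sums come from $\mathcal D$. This proves 2.

\emph{2 implies 1.} The space $H^1(\RR^n;L^2(H))$ is a core for each partial derivative.

Last, for $m\geq2$ the coordinates of $\bT_m$ become multiplications by continuous functions of $h$. The space $C_c^\infty(U\times H)$ is always a core for them, and the same approximation by sums of products applies. \qed

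\end{document}
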